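\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pn}{\hat p_n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lq}[1]{\left\Vert #1\right\Vert_{L_q}}
\DeclareMathOperator{\tr}{tr}

\title{Local Glivenko-Cantelli without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the expected $\ell_\infty$ error of the empirical mean of $n$ draws from a distribution $\mu$ on $\{0,1\}^\N$. The exact order of $\Delta_n$ is known when the coordinates are independent or negatively correlated. We determine it, up to absolute constants, for every $\mu$ and every $n$. Apart from a trivial cap for nearly deterministic $\mu$,
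\[
\Delta_n\asymp\inf_{k\in\N}\Big\{\frac{\sigma_k}{\sqrt n}+\tau_k+\frac kn\Big\},
\]
where neither sequence depends on $n$. Here $\sigma_k$ is a Gaussian width determined by the covariance, and $\tau_k$ is a Tur\'an-type density of $k$-tuples of draws. When the Gaussian term dominates, its constant is exactly $1$. The formula extends to all moments of the error.

We also answer a question of Blanchard, Cohen and Kontorovich by showing that their sufficient condition for $\Delta_n\to0$ is not necessary, and we prove their conjecture that marginals of bounded order do not decide convergence. The main tool is a covering lemma for positive empirical processes in which all witnesses have the same size.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent draws from a distribution $\mu$ on $\Omega=\{0,1\}^\N$. Put $p=\E X$ and $\pn=n^{-1}\sum_{l=1}^nX_l$. The \emph{local Glivenko-Cantelli} problem of \citet{CK} is to understand how
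\[
\Delta_n=\Delta_n(\mu):=\E\sup_{j\in\N}|\pn(j)-p(j)|
\]
depends on $\mu$ and $n$. A finite cube is the special case in which all but finitely many coordinates vanish. Flipping a coordinate does not change $\Delta_n$, so we assume throughout that $p(j)\le\frac12$ for all $j$.

Suppose for the moment that $p(j)\downarrow0$, and set
\[
S(p)=\sup_j p(j)\log(j+1),\qquad T(p)=\sup_j\frac{\log(j+1)}{\log(1/p(j))}.
\]
\citet{CK} proved that a product measure has $\Delta_n\to0$ exactly when $T(p)<\infty$. They also proved that, in this case, $\sqrt n\Delta_n$ is eventually of order $\sqrt{S(p)}$, and
\begin{equation}\label{eq:CK}
\Delta_n\lesssim\sqrt{\frac{S(p)}n}+\frac{T(p)\log n}n,\qquad n\ge e^3.
\end{equation}
\citet{BV} then found the order of $\Delta_n$ for all product measures and all $n$, and \citet{BCK} extended it to negatively correlated coordinates.

These upper bounds remain valid for other measures, but they can be far from the truth, because they depend on $\mu$ only through $p$. Knowing the covariance does not repair this. \citet{BCK} constructed two measures with the same covariance, only one of which has $\Delta_n\to0$, and they left the general case open.

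This paper removes every assumption on the dependence between coordinates. We attach two sequences to $\mu$ and show that they determine $\Delta_n$, up to absolute constants, for all $n$ at once (Theorem~\ref{thm:main}). The first sequence plays the role of $S$ and the second plays the role of $T$.

\paragraph{Notation.}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Unless a limit is written, these relations hold for all values of all parameters. Also $[k]=\{1,\ldots,k\}$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, and $\Lq{V}=(\E|V|^q)^{1/q}$. Tuples may have repeated entries, and a subtuple keeps the original order. The centered Gaussian sequence with the same covariance as $X$ is denoted by $(G_j)_{j\in\N}$. Finally, $\theta=\P(X\ne0)$.

\section{Main results}

For $i,j\in\N$, let $D_{ij}=\{x\in\Omega:x(i)\ne x(j)\}$ and $\xi(i,j)=\mu(D_{ij})$. For $k\in\N$, define
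\[
\sigma_k=\sup_{|F|\le2^k}\E\max_{j\in F}|G_j|,\qquad
r_k=\sup_{|F|=2^k}\ \min_{\substack{i,j\in F\\ i\ne j}}\xi(i,j),\qquad
\cD_k=\{D_{ij}:\xi(i,j)\le r_k\},
\]
where $F$ ranges over subsets of $\N$. Each $\sigma_k$ is finite, and the families $\cD_k$ decrease with $k$.

Call a tuple of points of $\Omega$ \emph{$k$-clustered} if a single member of $\cD_k$ contains all its entries. Call a measurable set $A\subseteq\Omega^k$ a \emph{$k$-cover} if every $k$-clustered $2k$-tuple has a subtuple in $A$. Put
\begin{equation}\label{eq:def}
\beta_k=\P\big((X_1,\ldots,X_k)\text{ is $k$-clustered}\big)^{1/k},\qquad
\tau_k=\inf_{A\text{ a $k$-cover}}\mu^k(A)^{1/k}.
\end{equation}
The $k$-clustered $k$-tuples form a $k$-cover, so $\tau_k\le\beta_k\le1$. None of these quantities involves $n$. In all the statements below, $\mu$ is arbitrary.

\begin{theorem}[Characterization of convergence]\label{thm:char}
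The conditions $\Delta_n\to0$, $\inf_k\beta_k=0$ and $\inf_k\tau_k=0$ are equivalent.
\end{theorem}

The same quantities decide when the rate is $n^{-1/2}$. Let $\sigma=\sup_k\sigma_k=\E\sup_j|G_j|$ and $U=\limsup_kk\beta_k$. Either may be infinite.

\begin{theorem}[Asymptotics of $\Delta_n$]\label{thm:asymp}
We have
\[
\liminf_{n\to\infty}\sqrt n\Delta_n\ge\sigma,\qquad
\limsup_{n\to\infty}\sqrt n\Delta_n\asymp\sigma+\sqrt U.
\]
If $U=0$, then $\sqrt n\Delta_n\to\sigma$. Moreover, $U\asymp\limsup_kk\tau_k$.
\end{theorem}

Both theorems come from the proof of the following finite-sample estimate, which is our main result.

\begin{theorem}[Exact order of $\Delta_n$]\label{thm:main}
For every $n\in\N$,
\begin{equation}\label{eq:main}
\Delta_n\asymp\theta\wedge\inf_{k\in\N}\Big\{\frac{\sigma_k}{\sqrt n}+\tau_k+\frac kn\Big\}.
\end{equation}
Furthermore, for every $k\in\N$, with $g=\sigma_k/\sqrt n$ and $\rho=\tau_k+k/n$,
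\begin{equation}\label{eq:one}
|\Delta_n-g|\le9\sqrt{g\rho}+62\rho.
\end{equation}
\end{theorem}

The cap $\theta$ matters only when $\Delta_n\lesssim1/n$. By \eqref{eq:one}, $\Delta_n=(1+o(1))g$ whenever $\rho=o(g)$, even if $\mu$ and $k$ vary with $n$. The lower bound in \eqref{eq:main} rests on the next lemma.

\begin{lemma}[Covers of a single size]\label{lem:cover}
Let $\cD$ be a nonempty countable family of measurable subsets of $\Omega$. For a finite tuple $x$, let $Z(x)=\max_{D\in\cD}|\{l:x_l\in D\}|$. Suppose that $m,k\in\N$ satisfy
\[
\P\big(Z(X_1,\ldots,X_m)\le k/2\big)\ge\tfrac12.
\]
Then there is a measurable $A\subseteq\Omega^k$ with $\mu^k(A)\le(12k/m)^k$ such that every $2k$-tuple contained in a member of $\cD$ has a subtuple in $A$.
\end{lemma}

The definition of $\tau_k$ involves an optimization over covers, and one would like to use the plain probability $\beta_k$ instead. We show that this is not possible in general, and we find the exact loss. Let
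\[
\Psi_n=\inf_{k\in\N}\Big\{\frac{\sigma_k}{\sqrt n}+\beta_k+\frac kn\Big\},\qquad
\eps_n=\Delta_n+\frac1n,\qquad
\Lambda(\eps)=\min_{L\in\N}\big(L+\eps^{-1/L}\big).
\]
For small $\eps$, $\Lambda(\eps)\asymp\log(1/\eps)/\log\log(1/\eps)$.

\begin{theorem}[The cost of dropping the covers]\label{thm:beta}
For every $n$,
\[
\eps_n\lesssim\Psi_n\lesssim\eps_n\Lambda(\eps_n).
\]
For each $n\ge3$ there is a $\mu$ with $\eps_n\le6/n$ and $\Psi_n\gtrsim\eps_n\Lambda(\eps_n)$.
\end{theorem}

The sequences $\sigma_k$ and $\tau_k$ also govern the higher moments of the error. For $q\ge1$, put
\[
\Delta_{n,q}=\Big\Vert\sup_j|\pn(j)-p(j)|\Big\Vert_{L_q},\qquad
b_{n,q}=\sup_j\Lq{\pn(j)-p(j)}.
\]
The second quantity involves only one binomial at a time.

\begin{theorem}[All moments]\label{thm:mom}
For every $n\in\N$ and $q\ge1$,
\[
\Delta_{n,q}+\frac1n\asymp b_{n,q}+\Big(1\wedge\inf_{k\in\N}\Big\{\frac{\sigma_k}{\sqrt n}+e^{q/k}\tau_k+\frac kn\Big\}\Big).
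\]
\end{theorem}

Our last result explains why $k$ must be unbounded in \eqref{eq:def} and why tuples appear there. \citet{BCK} conjectured that moments of a fixed order do not determine whether $\Delta_n\to0$, and proved this for orders up to three. They also showed that $\Delta_n\to0$ if $(\N,\xi)$ is totally bounded and the following condition holds.
\begin{quote}
(C) There is an $R\in\N$ with the following property. For every $\eps>0$ there are a finite $J\subset\N$ and events $E_1,E_2,\ldots$ with $\P(E_l)\le\eps$ and
\[
\sup_l\frac{\log(l+1)}{\log(1/\P(E_l))}<\infty,
\]
such that each $i\in\N$ has a $j\in J$ for which $\{X(i)\ne X(j)\}$ lies in a union of at most $R$ of these events.
\end{quote}
They asked whether this condition is necessary.

\begin{theorem}[Two simpler criteria fail]\label{thm:neg}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For every $s\in\N$ there are measures $\mu,\nu$ with the same marginal on each set of $s$ coordinates, such that $\Delta_n(\mu)=O(n^{-1/2})$ while $\Delta_n(\nu)=1$ for all $n$.
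\item[\textup{(b)}] There is a $\mu$ with $\Delta_n(\mu)\to0$ that does not satisfy \textup{(C)}.
\end{enumerate}
\end{theorem}

\section{Discussion and comparisons with known results}

\paragraph{Discussion.}
At scale $k$, the coordinates are approximated by a net of at most $2^k$ of them. The net behaves like its Gaussian counterpart, up to an additive $k/n$. What remains is a count of sample points in small sets, where no cancellation is available, and $\tau_k$ measures this count. The proof shows that $k\asymp n\Delta_n+1$ is always a good scale.

Any one cover bounds $\Delta_n$ from above for every $n$. There are also simple certificates in the other direction. Suppose that a random $k$-clustered $2k$-tuple has all its subtuples of length $k$ distributed with density at most $M^k$ with respect to $\mu^k$. Then every $k$-cover $A$ satisfies $1\le\binom{2k}kM^k\mu^k(A)$, so $\tau_k\ge1/(4M)$.

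To see how $T$ fits in, let $p$ be non-increasing with $0<T=T(p)<\infty$, and allow arbitrary dependence. Let $k\ge2T$ and $u=2^{-k/T}$. Since $p(j)\le(j+1)^{-1/T}$, we have $r_k\le2u$. Hence, if $D_{ij}\in\cD_k$, either $i,j\le2^k$ or $p(i),p(j)\le3u$. Among any $2k$ points of $D_{ij}$, there are $k$ with $x(i)=1$ or $k$ with $x(j)=1$. This gives a $k$-cover showing that
\[
\tau_k^k\le4^k(2u)^k+\sum_{j:\,p(j)\le3u}p(j)^k\le(8u)^k+(6u)^k+(2u)^k.
\]
So $\tau_k\le16\cdot2^{-k/T}$, and the hypothesis $T<\infty$ forces exponential decay of $\tau_k$. In particular $U=0$. Also $\sigma\lesssim\sqrt{S(p)}$, by a union bound. Taking $k=\lceil T\log_2n\rceil$ in \eqref{eq:main} recovers \eqref{eq:CK} up to an additive $1/n$.

\paragraph{Comparisons.}
For product measures with $p(j)\downarrow0$, \citet{BV} proved that
\[
\Delta_n\asymp1\wedge\Bigg(\sqrt{\frac{S(p)}n}+\sup_j\frac{\log(j+1)}{n\log\big(2+\frac{\log(j+1)}{np(j)}\big)}\Bigg),
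\]
unless $p(j)\le1/(2nj)$ for all $j$, in which case $\Delta_n\asymp n^{-1}\wedge\sum_jp(j)$. For general $\mu$, \citet{BCK} gave upper and lower bounds in terms of covering numbers of $\xi$, which do not match. Theorem~\ref{thm:main} gives matching bounds for every $\mu$.

Since $\Delta_n$ is the expected supremum of an empirical process indexed by a countable class of sets, the general theory of such processes also applies. Qualitative characterizations of $\Delta_n\to0$ are due to \citet{VC}, in terms of entropy, and to \citet{T87}, in terms of shattering. The central limit theorem for classes of sets was studied by \citet{GZ} and \citet{T88}, and the latter also treats rates in the law of large numbers. For summability conditions on sequences of sets, see \citet[Chapter~7]{Dud}. Theorems~\ref{thm:char} and~\ref{thm:asymp} should be read as variants of these classical results. The splitting into a net and a local remainder also comes from this literature.

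For finite $n$, the closest work consists of two general theorems. The first is the fundamental theorem of empirical processes (\citealp{BM}; \citealp[Theorem~6.8.3]{T21}). It expresses the expected supremum through an optimal decomposition of the class into a part controlled by chaining and a positive process. The second says that the large values of a positive process are covered by a small family of witnesses. It is due to \citet{T06} for classes of sets and to \citet{PP} in general. Together, these provide a certificate for the order of $\Delta_n$ at each given $n$, consisting of a decomposition and a family of witnesses chosen for that $n$.

What we add is a formula in terms of two fixed sequences, with no search over decompositions and with witnesses of a single size. We also obtain the leading constant in \eqref{eq:one} and all moments. Our proofs use neither of those theorems, nor majorizing measures.

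The counting step in Lemma~\ref{lem:cover} adapts the minimum fragment argument of \citet{PP}, which builds on \citet{ALWZ}. The additional idea is to use two auxiliary samples and the pigeonhole principle to reach the exact size $k$. Lemma~\ref{lem:gauss} below uses the standard softmax interpolation \citep{Cha,CCK}. Related comparisons appear in \citet[Chapter~6]{T21} and \citet[Appendix~C]{CCKK}. Theorem~\ref{thm:neg}(b) is in the spirit of Talagrand's examples of selector processes that union bounds over fixed sets do not explain \citep[Chapter~13]{T21}.

\section{Proofs}

The published inequalities that we use are stated as (F1)--(F5) in Appendix~\ref{app:aux}.

\subsection{Proof of Lemma~\ref{lem:cover} (Covers of a single size)}

Let $z=\lfloor k/2\rfloor$. Call an index of a tuple $u$ \emph{pivotal} if deleting that entry decreases $Z(u)$. A set $D$ attaining $Z(u)$ contains every pivotal entry, so there are at most $Z(u)$ pivotal indices.

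For $w\in\Omega^m$ and $0\le t\le k$, let $P_t(w)$ be the set of $y\in\Omega^t$ such that the last $t$ indices of $(w,y)$ are all pivotal. The set $P_0(w)$ consists of the empty tuple and has measure $1$. For $w,w'\in\Omega^m$, put
\[
A(w,w')=\bigcup_{t=0}^kP_t(w)\times P_{k-t}(w')\subseteq\Omega^k.
\]
These sets are jointly measurable because $\cD$ is countable.

\emph{The set is small.} Let $W\sim\mu^m$ and $Y\sim\mu^t$ be independent. If $Z(W)\le z$, then $Z(W,Y)\le z+t$. The latter event is invariant under permutations of the $m+t$ entries, and on it at most $z+t$ indices are pivotal. By exchangeability,
\[
\E\big[\mathbf 1_{\{Z(W)\le z\}}\,\mu^t(P_t(W))\big]\le\frac{\binom{z+t}t}{\binom{m+t}t}\le\Big(\frac{3k}{2m}\Big)^t.
\]
Let $W'$ be an independent copy of $W$. Multiplying the bounds for $t$ and $k-t$ and summing over $t$ gives
\[
\E\big[\mathbf 1_{\{Z(W)\le z,\,Z(W')\le z\}}\,\mu^k(A(W,W'))\big]\le(k+1)\Big(\frac{3k}{2m}\Big)^k.
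\]
The event in the indicator has probability at least $1/4$, and $4(k+1)\le8^k$. So we can fix $w,w'$ with $Z(w),Z(w')\le z$ such that $A=A(w,w')$ has measure at most $(12k/m)^k$.

\emph{The set is a cover.} Let $D\in\cD$ and $x,x'\in D^k$. For $0\le t\le k$, let $h(t)$ be the maximum of $Z(w,y)$ over subtuples $y$ of $x$ of length $t$. The increments of $h$ are $0$ or $1$, while $h(0)\le z$ and $h(k)\ge k$. Hence at most $z$ increments vanish.

If $h(t)>h(t-1)$, a maximizing $y$ lies in $P_t(w)$, since deleting any of its entries leaves a value of at most $h(t-1)$. Thus $x$ has a subtuple in $P_t(w)$ for all but at most $z$ values of $t\in\{0,\ldots,k\}$. In the same way, $x'$ has a subtuple in $P_{k-t}(w')$ for all but at most $z$ values of $t$. Since $2z<k+1$, some $t$ works for both. The concatenation of these two subtuples is a subtuple of $(x,x')$ that lies in $A$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

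We begin with a comparison for finitely many coordinates, which is proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $Y_1,\ldots,Y_n$ be iid centered random vectors in $[-1,1]^N$, and let $\Gamma$ be a centered Gaussian vector with the same covariance as $Y_1$. For every $\lambda>0$,
\[
e^{-2\lambda}\sqrt n\,\E\max_j\Gamma_j-\frac{\log N}\lambda
\le\E\max_j\sum_{l=1}^nY_l(j)
\le e^{2\lambda}\sqrt n\,\E\max_j\Gamma_j+\frac{\log N}\lambda.
\]
\end{lemma}

Let $Z_n^k$ be the largest number of the points $X_1,\ldots,X_n$ that lie in one member of $\cD_k$.

\begin{lemma}\label{lem:tail}
For all $n,k,L\in\N$ and $q\ge1$,
\begin{align}
\P\big(Z_n^k\ge(L+1)k\big)&\le\binom n{Lk}(4\tau_k)^{Lk},\label{eq:tail}\\
\Lq{Z_n^k}&\le3k+4e\,n\,e^{q/k}\tau_k.\label{eq:Zq}
\end{align}
\end{lemma}

\begin{proof}
Fix a $k$-cover $A$, and suppose that $(L+1)k$ indices carry a $k$-clustered tuple. Repeat the following step $L$ times: among the $2k$ smallest remaining indices, remove $k$ that carry a member of $A$. This produces disjoint blocks $B_1,\ldots,B_L$. Call their union $B$.

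The block $B_a$ lies among the $2k$ smallest elements of $B\setminus(B_1\cup\cdots\cup B_{a-1})$. So at most $\binom n{Lk}\binom{2k}k^L$ sequences of blocks can arise. For a fixed sequence, the probability that every block carries a member of $A$ is $\mu^k(A)^L$. A union bound and an infimum over $A$ give \eqref{eq:tail}.

Let $L_0=1\vee\lceil4en\,e^{q/k}\tau_k/k\rceil$. For $L\ge L_0$, the right side of \eqref{eq:tail} is at most $(4en\tau_k/(Lk))^{Lk}\le e^{-qL}$. Hence $V=0\vee(Z_n^k/k-L_0-1)$ satisfies
\[
\E V^q\le\sum_{a\ge1}a^q\,\P\big(Z_n^k\ge(L_0+a)k\big)\le\sum_{a\ge1}(ae^{-a})^q\le1.
\]
Thus $\Lq{Z_n^k}\le(L_0+2)k$, which gives \eqref{eq:Zq}.
\end{proof}

\paragraph{Upper bound.}
A set of indices whose pairwise $\xi$-distances exceed $r_k$ has fewer than $2^k$ elements. Let $F_k$ be a largest such set. Every $j$ then has an $i\in F_k$ with $D_{ij}\in\cD_k$. For this $i$, we have $|\pn(j)-\pn(i)|\le Z_n^k/n$ and $|p(j)-p(i)|\le\mu(D_{ij})\le\E Z_n^k/n$. Therefore
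\begin{equation}\label{eq:split}
\sup_j|\pn(j)-p(j)|\le\max_{i\in F_k}|\pn(i)-p(i)|+\frac{Z_n^k+\E Z_n^k}n.
\end{equation}
For $|F|\le2^k$, apply Lemma~\ref{lem:gauss} to the coordinates $\pm(X(j)-p(j))$, $j\in F$, so that $\log N\le2k$. Also, \eqref{eq:Zq} with $q=1$ gives $\E Z_n^k\le3k+30n\tau_k$. Taking $F=F_k$ for the upper estimate and a supremum over $F$ for the lower one, we obtain, for all $n,k,\lambda$,
\begin{equation}\label{eq:two}
e^{-2\lambda}\frac{\sigma_k}{\sqrt n}-\frac{2k}{\lambda n}\le\Delta_n\le e^{2\lambda}\frac{\sigma_k}{\sqrt n}+\frac{2k}{\lambda n}+\frac{6k}n+60\tau_k.
\end{equation}

For $\lambda\le1$ we have $|e^{\pm2\lambda}-1|\le7\lambda$, so $|\Delta_n-g|\le7\lambda g+2\rho/\lambda+60\rho$. Taking $\lambda=1$ if $g\le\rho$, and $\lambda=\sqrt{\rho/g}$ otherwise, proves \eqref{eq:one}. Next, $\sup_jp(j)\le\theta$ and $\E\sup_j\pn(j)\le\theta$, so $\Delta_n\le2\theta$. Together with \eqref{eq:two}, this proves the upper bound in \eqref{eq:main}.

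\paragraph{Lower bound.}
We treat all moments at once, since Theorem~\ref{thm:mom} needs them.

\begin{proposition}\label{prop:low}
Let $K=2000$ and $q\ge1$. If $k\in\N$ satisfies $k\ge Kn\Delta_{n,q}$, then
\[
\frac{\sigma_k}{\sqrt n}\lesssim\frac kn\qquad\text{and}\qquad1\wedge e^{q/k}\tau_k\lesssim\frac kn.
\]
\end{proposition}

\begin{proof}
The left inequality in \eqref{eq:two} with $\lambda=1$ gives $\sigma_k/\sqrt n\le3e^2k/n$, which is the first claim.

Since $|p(i)-p(j)|\le\xi(i,j)\wedge\frac12$, we have
\[
\E(G_i-G_j)^2=\xi(i,j)-(p(i)-p(j))^2\ge\xi(i,j)/2.
\]
Sudakov's inequality (F1) now gives $kr_k\lesssim\sigma_k^2$. Hence $r_k\le C_1k/n$ for an absolute constant $C_1\ge1$.

Let $m=\lfloor n/(600C_1)\rfloor$. If $m<k$, then $1\lesssim k/n$ and the second claim is trivial. So assume that $m\ge k$, in which case $m\asymp n$.

Write $Y_l=X_l-p$, and let $\epsilon_l$ be independent random signs. In the next display, the suprema run over pairs with $\xi(i,j)\le r_k$. Note that $\mathbf 1_{D_{ij}}(x)=|x(i)-x(j)|$, and that $|p(i)-p(j)|\le r_k$ for these pairs. By symmetrization (F2), contraction (F3), and (F2) again,
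\begin{align*}
\Lq{Z_m^k}
&\le mr_k+2\Big\Vert\sup_{i,j}\Big|\sum_{l\le m}\epsilon_l|X_l(i)-X_l(j)|\Big|\Big\Vert_{L_q}\\
&\le mr_k+4\Big\Vert\sup_{i,j}\Big|\sum_{l\le m}\epsilon_l(X_l(i)-X_l(j))\Big|\Big\Vert_{L_q}\\
&\le5mr_k+8\Big\Vert\,\Big\Vert\sum_{l\le m}\epsilon_lY_l\Big\Vert_\infty\Big\Vert_{L_q}
\le5mr_k+16m\Delta_{m,q}.
\end{align*}
Jensen's inequality gives $m\Delta_{m,q}\le n\Delta_{n,q}$. By the choice of $m$ and $K$, it follows that $\Lq{Z_m^k}\le k/60$. With $\ell=\lfloor k/2\rfloor+1\le k$, Markov's inequality yields
\[
\P(Z_m^k\ge\ell)\le30^{-q}.
\]

If $q\le k$, Lemma~\ref{lem:cover} applied to $\cD_k$ gives $\tau_k\le12k/m$, and the claim follows.

If $q>k$, let $m'=\lceil me^{q/k}\rceil\le2me^{q/k}$. A uniformly random $m$-subset of $[m']$ contains $\ell$ given indices with probability
\[
\binom m\ell\Big/\binom{m'}\ell\ge\Big(\frac m{em'}\Big)^\ell\ge(2e^2)^{-q}.
\]
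Subsampling therefore shows that $\P(Z_{m'}^k\ge\ell)\le(2e^2/30)^q\le\frac12$. Lemma~\ref{lem:cover}, now with sample size $m'$, gives $\tau_k\le12k/m'\le12e^{-q/k}k/m$.
\end{proof}

Take $q=1$ and $k=1\vee\lceil Kn\Delta_n\rceil$. Since $\tau_k\le1$, the proposition shows that the infimum in \eqref{eq:main} is $\lesssim\Delta_n+1/n$. It remains to prove that
\[
\Delta_n\gtrsim\theta\wedge\frac1n.
\]
Suppose first that $p(j)\ge1/(2n)$ for some $j$. Then $m=\lceil1/(2p(j))\rceil\le n$ and $\frac12\le mp(j)\le1$. Considering the event that coordinate $j$ vanishes in $m$ draws, we get
\[
n\Delta_n\ge m\Delta_m\ge mp(j)(1-p(j))^m\ge\tfrac12\cdot4^{-mp(j)}\ge\tfrac18.
\]
Otherwise, the error is at least $1/(2n)$ as soon as some $X_l\ne0$. This event has probability $1-(1-\theta)^n\ge(1-e^{-1})(1\wedge n\theta)$. \qed

\subsection{Proof of Theorem~\ref{thm:char}}

Let $L\ge2$. Since $\cD_{Lk}\subseteq\cD_k$, applying \eqref{eq:tail} with $n=Lk$ and with $L-1$ in place of $L$ gives $\beta_{Lk}^{Lk}\le2^{Lk}(4\tau_k)^{(L-1)k}$. Hence
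\begin{equation}\label{eq:bt}
\beta_{Lk}\le8\tau_k^{1-1/L},
\end{equation}
which also holds trivially for $L=1$. Together with $\tau_k\le\beta_k$, this shows that the last two conditions of the theorem are equivalent.

By \eqref{eq:two}, $\limsup_n\Delta_n\le60\inf_k\tau_k$. Conversely, Proposition~\ref{prop:low} gives $\inf_k\tau_k\lesssim\Delta_n+1/n$ for every $n$. \qed

\subsection{Proof of Theorem~\ref{thm:asymp}}

We first compare $t_k=k\tau_k$ with $u_k=k\beta_k\ge t_k$. For $m\ge2$, put $k=\lfloor m/2\rfloor$, $l=m-k$ and $\alpha=k/m\in[\frac13,\frac12]$. An $m$-clustered $m$-tuple has $k$ entries forming a member of any given $k$-cover, and its other $l$ entries are $l$-clustered. Thus $\beta_m^m\le2^m\tau_k^k\beta_l^l$, and so
\[
u_m\le6t_k^\alpha u_l^{1-\alpha}\le(864\,t_k)^\alpha(u_l/2)^{1-\alpha}\le864\,t_k\vee\frac{u_l}2.
\]
If $(t_k)$ is bounded, induction shows that $(u_m)$ is bounded, and taking upper limits gives $U\le864\limsup_kt_k$. This proves the last assertion.

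In \eqref{eq:two}, fix $k$ and $\lambda$, multiply by $\sqrt n$, and let $n\to\infty$. This gives $\liminf_n\sqrt n\Delta_n\ge e^{-2\lambda}\sigma_k$, and hence $\liminf_n\sqrt n\Delta_n\ge\sigma$. Choosing instead $k=\lceil a\sqrt n\rceil$ with $a>0$ gives
\[
\limsup_n\sqrt n\Delta_n\le e^{2\lambda}\sigma+(2/\lambda+6)a+60U/a.
\]
If $0<U<\infty$, take $\lambda=1$ and $a=\sqrt U$. If $U=0$, let $a\to0$ and then $\lambda\to0$.

Finally, suppose that $\limsup_n\sqrt n\Delta_n<B<\infty$. For large $k$, the sample size $n=\lfloor(k/(KB))^2\rfloor$ satisfies $Kn\Delta_n\le k$. Proposition~\ref{prop:low} then gives $t_k\lesssim k^2/n\lesssim B^2$. Hence $\sqrt U\lesssim B$. \qed

\subsection{Proof of Theorem~\ref{thm:beta}}

The bound $\eps_n\lesssim\Psi_n$ follows from \eqref{eq:two} and $\tau_k\le\beta_k$. For the other direction, let $k=1\vee\lceil Kn\Delta_n\rceil\le Kn\eps_n$. Proposition~\ref{prop:low}, applied at $k$ and at $Lk$, gives $\tau_k\lesssim\eps_n$ and $\sigma_{Lk}/\sqrt n\lesssim L\eps_n$. By \eqref{eq:bt}, $\Psi_n\lesssim L\eps_n+\eps_n^{1-1/L}$ for every $L\in\N$.

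For the example, let $N=n^3$ and $B=[n^2]$, and let $\omega$ be uniform on $[N]$. Take one coordinate $\mathbf 1_{\{\omega\in C\}}$ for each $C\subseteq[N]$ with $|C\setminus B|\le1$, and let all remaining coordinates be zero. All means are at most $1/n+1/N\le\frac12$. Among $n$ draws of $\omega$, a repetition has probability at most $1/(2n)$, and on average one draw falls in $B$. So $\E\sup_j\pn(j)\le5/(2n)$, and $\Delta_n\le5/n$.

Let $k\le n$. The $2^k$ unions of $k$ disjoint $k$-subsets of $B$ show that $r_k\ge k/N$. If $\omega_2,\ldots,\omega_k\in B$, then $C=\{\omega_1,\ldots,\omega_k\}$ indexes a coordinate within distance $k/N$ of the zero coordinate. The corresponding $k$ draws are then $k$-clustered, so $\beta_k\ge n^{-1+1/k}$. For $k>n$ we have $k/n>1$. Hence
\[
\Psi_n\ge1\wedge\frac{\Lambda(1/n)}n\gtrsim\eps_n\Lambda(\eps_n),
\]
because $\Lambda$ is non-increasing, $\Lambda(1/n)\le n+1$, and $1/n\le\eps_n\le6/n$. \qed

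\subsection{Proof of Theorem~\ref{thm:mom}}

Clearly $b_{n,q}\le\Delta_{n,q}$. Proposition~\ref{prop:low} with $k=1\vee\lceil Kn\Delta_{n,q}\rceil$ bounds the other term on the right by a constant times $\Delta_{n,q}+1/n$.

For the reverse inequality, fix $k$ and put $V=n\max_{i\in F_k}|\pn(i)-p(i)|$. In view of \eqref{eq:split}, \eqref{eq:Zq} and $\Delta_{n,q}\le1$, it is enough to show that
\[
\Lq V\lesssim nb_{n,q}+\sqrt n\sigma_k+k.
\]
If $q\ge k$, then $\Lq V\le|F_k|^{1/q}nb_{n,q}\le2nb_{n,q}$.

If $q<k$, let $v=\max_{i\in F_k}p(i)$. Integrating Bousquet's inequality (F4) gives $\Lq V\lesssim\E V+\sqrt{nvq}+q$, and Lemma~\ref{lem:gauss} gives $\E V\lesssim\sqrt n\sigma_k+k$. If $nv<12q$, then $\sqrt{nvq}\lesssim k$. Otherwise, (F5) with $\eta^2=3q/(nv)$ gives $nb_{n,q}\ge e^{-27}\sqrt{3nvq}$. In both cases the required bound follows. \qed

\appendix

\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

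Let $f(z)=\lambda^{-1}\log\sum_je^{\lambda z_j}$, so that $0\le f(z)-\max_jz_j\le\lambda^{-1}\log N$. With $w_j(z)=e^{\lambda z_j}/\sum_ie^{\lambda z_i}$, the Hessian $H$ of $f$ satisfies
\[
y^\top H(z)y=\lambda\min_{c\in\R}\sum_jw_j(z)(y_j-c)^2.
\]
If $\Vert h\Vert_\infty\le1$, then $e^{-2\lambda}\le w_j(z+h)/w_j(z)\le e^{2\lambda}$ for all $j$. Therefore, as quadratic forms,
\begin{equation}\label{eq:hess}
e^{-2\lambda}H(z)\preceq H(z+h)\preceq e^{2\lambda}H(z).
\end{equation}

Take $\Gamma$ independent of the $Y_l$, and call their common covariance $\Sigma$. For $a>0$ and $t\in[0,1]$, put
\[
V_t=\sqrt t\sum_{l=1}^nY_l+a\sqrt{n(1-t)}\,\Gamma,\qquad
\varphi(t)=\E f(V_t),\qquad
Q_t=\E\tr(\Sigma H(V_t))\ge0.
\]
The first two derivatives of $f$ are bounded, so $\varphi$ is continuous on $[0,1]$. For $0<t<1$, Gaussian integration by parts gives
\[
\varphi'(t)=\frac n2\Big(\frac1{\sqrt t}\,\E\langle Y_1,\nabla f(V_t)\rangle-a^2Q_t\Big).
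\]
The vector $V'=V_t-\sqrt tY_1$ is independent of $Y_1$, so $\E\langle Y_1,\nabla f(V')\rangle=0$. Hence
\[
\frac1{\sqrt t}\,\E\langle Y_1,\nabla f(V_t)\rangle=\int_0^1\E\big[Y_1^\top H(V'+s\sqrt tY_1)Y_1\big]\,ds.
\]
By \eqref{eq:hess}, this is within a factor $e^{2\lambda}$ of $\E[Y_1^\top H(V')Y_1]=\E\tr(\Sigma H(V'))$. By \eqref{eq:hess} again, the latter is within a factor $e^{2\lambda}$ of $Q_t$. So $\varphi'\le0$ when $a=e^{2\lambda}$, and $\varphi'\ge0$ when $a=e^{-2\lambda}$. Comparing $\varphi(0)$ with $\varphi(1)$ in the two cases proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:neg}(a)}

Let $\pi$ be the uniform law on $[\frac12,1]$. Put $a_m=2^{-m}$ and $\eta_m=ca_m$, where $c\le\frac12$ will depend only on $s$. The monomials $1,u,\ldots,u^s$ have an invertible Gram matrix in $L_2(\pi)$. So there is a polynomial $g_m$ of degree at most $s$ with
\[
\int g_m\,d\pi=0,\qquad\int u^ig_m(u)\,d\pi(u)=\frac{(1-a_m)\eta_m^i}{a_m}\quad(1\le i\le s).
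\]
The right sides are at most $c$, so $|g_m|\le C_sc$ on $[\frac12,1]$, where $C_s$ depends only on $s$. Choose $c$ with $C_sc\le1$. Then
\[
P_m=(1-a_m)\delta_0+a_m\pi,\qquad Q_m=(1-a_m)\delta_{\eta_m}+a_m(1-g_m)\pi
\]
are probability measures with the same first $s$ moments.

Split the coordinates into independent blocks, where block $m$ has size $N_m=\lceil\eta_m^{-m}\rceil$. In block $m$, draw $u$ from $P_m$ (for $\mu$) or from $Q_m$ (for $\nu$). Given $u$, let the coordinates of the block be iid Bernoulli$(u)$. The law of up to $s$ coordinates of a block depends only on the first $s$ moments of $u$, so the marginals agree as required. The means in block $m$ are at most $a_m$.

Under $\nu$, we always have $u\ge\eta_m$. The probability that no coordinate of block $m$ equals $1$ in all $n$ draws is therefore at most $\exp(-\eta_m^nN_m)$. This tends to $0$ as $m\to\infty$, so $\Delta_n(\nu)=1$.

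Under $\mu$, let $M$ be the number of draws in which block $m$ has $u\ne0$, so that $\E M=na_m$. Given the sample, the expected maximum over the block of $|\sum_l\epsilon_lX_l(j)|$ is at most $\sqrt{2M\log(2N_m)}$, by the usual sub-Gaussian maximal inequality. By (F2) and Jensen's inequality,
\[
\Delta_n(\mu)\le\frac2{\sqrt n}\sum_m\sqrt{2a_m\log(2N_m)}.
\]
The series converges because $\log N_m=O(m^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:neg}(b)}

\begin{lemma}\label{lem:graph}
For $0<\rho<1$ and $s\ge2$, there is a finite graph, on a vertex set $V$, that contains an $s$-clique and has the following properties.
\begin{enumerate}
\item[\textup{(i)}] Two independent uniform vertices are equal or adjacent with probability at most $2\rho$.
\item[\textup{(ii)}] If $(Y_1,\ldots,Y_s)$ is a uniformly random ordered $s$-clique, then for all $B\subseteq V$ and $u\in[s]$,
\[
\P(Y_1,\ldots,Y_u\in B)\le4(|B|/|V|)^{u/2}.
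\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the random graph on $N$ vertices with edge probability $\rho$. Let $h$ be its adjacency function, which vanishes on the diagonal. With $v_1,v_2,\ldots$ independent uniform vertices, put
\[
\gamma=\sup_{f,g:V\to[0,1]}\big|\E\,(h(v_1,v_2)-\rho)f(v_1)g(v_2)\big|.
\]
The supremum is attained at indicators. Hoeffding's inequality and a union bound over $4^N$ pairs of sets show that $\gamma\to0$ in probability as $N\to\infty$. Let $\kappa=\rho^{\binom s2}$, and fix a graph with $\gamma+1/N\le\rho$ and $\binom s2\gamma\le\kappa^2/2$. Then (i) holds.

Write $y=|B|/N$ and
\[
I_u=\E\prod_{a<b\le s}h(v_a,v_b)\prod_{a\le u}\mathbf 1_B(v_a).
\]
Replacing the factors $h(v_a,v_b)$ by $\rho$ one at a time changes this expectation by at most $\gamma$ at each step. Hence $|I_u-\kappa y^u|\le\kappa^2/2$ for $0\le u\le s$. In particular, $I_0\ge\kappa/2$. Since also $I_u\le y^u$, we get
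\[
I_u\le\kappa y^u+(y^u\wedge\kappa^2)\le2\kappa y^{u/2}.
\]
The probability in (ii) equals $I_u/I_0$.
\end{proof}

For $m\ge2$, apply the lemma with $s=m$ and $2\rho=4^{-m}$, and call the vertex set $V_m$. Let the $\omega_m$ be independent, with $\omega_m$ uniform on $V_m$. Block $m$ has one coordinate $X(m,C)=\mathbf 1_{\{\omega_m\in C\}}$ for each nonempty clique $C$, of any size, in this graph. Singletons are cliques, so $\omega_m$ is a function of $X$. By (i), $p(m,C)\le2^{-m}$.

\emph{Convergence.} The number $\pn(m,C)^2$ is at most the fraction of ordered pairs of draws whose values of $\omega_m$ are equal or adjacent. Separating the diagonal pairs and using (i), we get
\[
\E\sup_{m>M,\,C}\pn(m,C)^2\le\frac1n+\sum_{m>M}4^{-m}\le\frac1n+4^{-M}.
\]
The blocks with $m\le M$ have finitely many coordinates in total. So $\limsup_n\Delta_n\le2\cdot2^{-M}$ for every $M$, and $\Delta_n\to0$.

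\emph{Failure of \textup{(C)}.} Suppose that (C) holds with some $R$. Take $\eps=1/(4e^2R^3)$, and let $J$ and $(E_l)$ be as in the condition. Then $\sum_l\P(E_l)^t<\infty$ for some $t$. Let $m=Ru$, with $u$ so large that block $m$ contains no element of $J$. Put
\[
B_l=\{v\in V_m:\P(E_l\mid\omega_m=v)\ge1/(2R)\}.
\]
By Markov's inequality, $|B_l|/|V_m|\le2R\,\P(E_l)$.

Let $C$ be a clique of size $m$, and take the index $j\in J$ and the at most $R$ events that (C) assigns to the coordinate $(m,C)$. Fix $v\in C$. Since $X(j)$ is independent of $\omega_m$,
\[
\P\big(X(m,C)\ne X(j)\mid\omega_m=v\big)=1-p(j)\ge\tfrac12.
\]
So $v\in B_l$ for one of those indices $l$. Thus at most $R$ of the sets $B_l$ cover $C$, and one of them contains at least $u$ of its vertices.

This holds for every clique of size $m$. Applying it to a uniformly random ordered one, and using (ii) and exchangeability, we obtain
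\[
1\le\sum_l\binom{Ru}u\cdot4\big(2R\,\P(E_l)\big)^{u/2}\le4\sum_l\big(2e^2R^3\,\P(E_l)\big)^{u/2}.
\]
Each base on the right is at most $\frac12$, and the series converges once $u\ge2t$. By dominated convergence it tends to $0$ as $u\to\infty$, which is a contradiction. \qed

\section{Auxiliary results}\label{app:aux}

Here $q\ge1$, all index sets are countable, and the $\epsilon_l$ are independent uniform signs, independent of everything else.

\begin{enumerate}
\item[(F1)] \emph{Sudakov's inequality} \citep[Theorem~3.18]{LT}. If a centered Gaussian vector $(G_j)_{j\in F}$ has $\E(G_i-G_j)^2\ge a^2$ for all $i\ne j$, then $\E\max_jG_j\gtrsim a\sqrt{\log|F|}$.

\item[(F2)] \emph{Symmetrization} \citep[Lemma~6.3 and its proof]{LT}. Let $V_l$ be finitely many independent, uniformly bounded random sequences, and let $Y_l=V_l-\E V_l$. Then
\[
\tfrac12\Big\Vert\,\Big\Vert\sum_l\epsilon_lY_l\Big\Vert_\infty\Big\Vert_{L_q}
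\le\Big\Vert\,\Big\Vert\sum_lY_l\Big\Vert_\infty\Big\Vert_{L_q}
\le2\Big\Vert\,\Big\Vert\sum_l\epsilon_lV_l\Big\Vert_\infty\Big\Vert_{L_q}.
\]

\item[(F3)] \emph{Contraction} \citep[Theorem~4.12]{LT}. For a bounded set $\mathcal T\subset\R^m$,
\[
\Big\Vert\sup_{t\in\mathcal T}\Big|\sum_l\epsilon_l|t_l|\Big|\Big\Vert_{L_q}\le2\Big\Vert\sup_{t\in\mathcal T}\Big|\sum_l\epsilon_lt_l\Big|\Big\Vert_{L_q}.
\]

\item[(F4)] \emph{Bousquet's inequality} \citep[Theorem~2.3]{Bou}. Let $Y_1,\ldots,Y_n$ be iid centered random sequences with entries in $[-1,1]$ and with coordinate variances at most $v$. Let $V=\Vert\sum_lY_l\Vert_\infty$. Then, for $t>0$,
\[
\P\Big(V>\E V+\sqrt{2t(nv+2\E V)}+t/3\Big)\le e^{-t}.
\]

\item[(F5)] \emph{Reverse Chernoff bound} \citep[Lemma~4]{KY}. If $B$ is Binomial$(n,v)$, $0<\eta,v\le\frac12$ and $\eta^2nv\ge3$, then $\P(B\ge(1+\eta)nv)\ge e^{-9\eta^2nv}$.
\end{enumerate}

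\end{document}
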